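\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\qt}{\widetilde q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Random matrices with a variance profile: a short proof]{Non-Hermitian random matrices with a variance profile:\\ Deterministic equivalents by diagonal scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

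\begin{document}

\begin{abstract}
Let $Y_n$ be an $n\times n$ matrix with independent centered entries of variances $\sigma_{ij}^2/n$, where the $\sigma_{ij}$ are bounded. Cook, Hachem, Najim and Renfrew showed that its empirical spectral distribution is asymptotically close to a deterministic measure described by a system of Master Equations. We give a short proof of their theorem. It applies to every bounded profile, with no admissibility or irreducibility condition, and to entries with $2+\alpha$ moments, which may be discrete. The logarithmic potential of the deterministic measure is the value of a convex minimization problem over diagonal similarities, whose critical point equations are the Master Equations. A martingale reduces the random determinant to a permanent, and two classical inequalities identify this permanent with the minimum. The required bound on the smallest singular value is also proved in full.
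\end{abstract}

\maketitle

\section{Introduction}

The \emph{empirical spectral distribution (ESD)} of a complex $n\times n$ matrix is the probability measure that puts mass $1/n$ at each eigenvalue, repeated according to multiplicity. If the entries are i.i.d.\ copies of a centered variable of unit variance, divided by $\sqrt n$, the ESD converges to the uniform law on the unit disk. This is the circular law, proved in its final form by Tao and Vu \cite{TV} after work of Girko \cite{Girko}, Bai \cite{Bai} and many others; see \cite{BC}.

When the variances depend on the position, the ESD need not converge, and one looks instead for deterministic measures that approximate it. Equations for such measures go back to Girko \cite{GirkoBook}. Cook, Hachem, Najim and Renfrew \cite[Theorem 2.3]{CHNR} proved the approximation for bounded profiles that may have many zero entries. They assume $4+\eps$ moments, irreducibility, and an \emph{admissibility} bound on the solutions of a regularized system of equations. Their proof derives Schwinger--Dyson equations for Gaussian matrices, establishes their stability, and passes to other entries by interpolation. It then deduces Wegner estimates from admissibility and constructs the measure through an auxiliary matrix model. It also takes as an input Cook's theorem on the smallest singular value \cite{Cook}. For profiles bounded below and entries with a density, Alt, Erd\H os and Kr\"uger \cite{AEK} obtained a local law.

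The work closest to this article is that of Han and Song \cite{HanSong}. They compare $|\det(Y_n-z)|^2$ with its mean, which is a permanent, and they bound this permanent from below by Gurvits's inequality with weights taken from the Dyson equation. We use both ideas. Their theorem allows much sparser profiles and needs no admissibility. Its probabilistic step, which combines a fourth moment of the determinant with a small ball estimate for each row, requires a Dini-type condition on the law of the entries. That condition excludes atoms, so their theorem does not contain the one in \cite{CHNR}, for instance for Bernoulli entries.

Here we prove the full theorem of \cite{CHNR}, under weaker hypotheses. The proof uses no stability analysis, Gaussian comparison, Wegner estimate or fourth moment computation. With Cook's theorem as an input, as in \cite{CHNR}, it consists of Sections \ref{sec:det}--\ref{sec:per} and \ref{sec:end}. Section \ref{sec:ssv} replaces that input by a direct argument.

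\subsection{The model}

\begin{Def}\label{def:model}
For each $n$, let $(\sigma_{ij})$ be a deterministic nonnegative $n\times n$ matrix, and let $X_{ij}$ be independent complex random variables with $\E X_{ij}=0$ and $\E|X_{ij}|^2=1$. Both may depend on $n$. Put
\[
Y_n=\big(n^{-1/2}\sigma_{ij}X_{ij}\big),\qquad V_n=\big(n^{-1}\sigma_{ij}^2\big),
\]
and write $\mu_n^Y$ for the ESD of $Y_n$. The index $n$ is usually omitted.
\end{Def}

\subsection{Master equations and deterministic equivalents}

For $s>0$, the Master Equations of \cite{CHNR} ask for vectors $q,\qt\in[0,\infty)^n$ with
\begin{equation}\label{ME}
q_i=\frac{(V^\tran q)_i}{s^2+(V\qt)_i(V^\tran q)_i},\qquad
\qt_i=\frac{(V\qt)_i}{s^2+(V\qt)_i(V^\tran q)_i},\qquad
\sum_i q_i=\sum_i\qt_i .
\end{equation}
We approach them through a minimization problem. For $\lambda\ge0$ let
\begin{equation}\label{psi}
\psi_s(\lambda)=\max_{b\ge0}\big\{\log(s^2+\lambda b)-b\big\}
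=\begin{cases}\log s^2,&\lambda\le s^2,\\ \log\lambda-1+s^2/\lambda,&\lambda\ge s^2.\end{cases}
\end{equation}
This is the mean of $\log|s-w|^2$ when $w$ is uniform on the centered disk of radius $\sqrt\lambda$. Define
\begin{equation}\label{Phi}
\Phi(s)=\inf_{y\in(0,\infty)^n}\ \frac1n\sum_{i=1}^n\psi_s\big(\lambda_i(y)\big),\qquad \lambda_i(y)=\frac{(Vy)_i}{y_i}.
\end{equation}
Conjugating $Y$ by $\diag(y)^{1/2}$ preserves its spectrum and makes the total variance of row $i$ equal to $\lambda_i(y)$. Thus \eqref{Phi} assigns a circular law to each row and then chooses the best diagonal similarity. The deterministic equivalent of $\mu_n^Y$ will be the measure with potential $\Phi$.

\section{Presentation of the results}

\subsection{Notational preliminaries}

We write $[n]=\{1,\dots,n\}$, $\one$ for the vector of ones, and $J=n^{-1}\one\one^\tran$. A scalar added to a matrix stands for that multiple of the identity. The symbols $\succ$, $\succcurlyeq$ and $\preccurlyeq$ denote entrywise inequalities. For a matrix $M$, we denote by $\|M\|$, $\|M\|_{\HS}$, $\rho(M)$ and $s_{\min}(M)$ its operator norm, Hilbert--Schmidt norm, spectral radius and smallest singular value. The submatrix with rows $S$ and columns $T$ is $M_{S,T}$, and $M_S=M_{S,S}$. As in \cite{CHNR}, ``$\mu_n^Y\sim\mu_n$ in probability'' means that $(\mu_n)$ is tight and $\int\varphi\,d(\mu_n^Y-\mu_n)\to0$ in probability for all $\varphi\in C_c(\C)$.

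Besides textbook facts, we quote five classical results. The last two appear only in Section \ref{sec:ssv}.

\begin{itemize}
\item[(T1)] (Gurvits \cite{Gurvits}, based on Schrijver \cite{Schrijver}; see also \cite{AR}.) If $B\succcurlyeq0$ and $P$ is doubly stochastic, then
\[
\log\per B\ \ge\ \sum_{i,j}\Big(P_{ij}\log\frac{B_{ij}}{P_{ij}}+(1-P_{ij})\log(1-P_{ij})\Big),
\]
where a product whose first factor vanishes is read as zero.
\item[(T2)] (Bregman \cite{Bregman}.) A square $0/1$ matrix whose column sums are at most the positive integers $r_j$ has permanent at most $\prod_j(r_j!)^{1/r_j}$. The same holds for entries in $[0,1]$, since column $j$ is then a convex combination of $0/1$ columns with at most $r_j$ ones.
\item[(T3)] (von Bahr and Esseen \cite{vBE}.) For independent centered real variables $\zeta_j$ and $1\le p\le2$, one has $\E|\sum\zeta_j|^p\le2\sum\E|\zeta_j|^p$.
\item[(T4)] (Erd\H os \cite{Erdos}.) If at least $k$ of the complex numbers $a_j$ have modulus at least $r/2$, then $\sum\pm a_j$, with independent uniform signs, lies in a given disk of radius $r$ with probability $O(k^{-1/2})$.
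\item[(T5)] (Szemer\'edi's regularity lemma for digraphs \cite{AS}.) For each $\eps>0$ there is $\ell_0$ such that every digraph on $n\ge\ell_0$ vertices has a vertex partition $U_0,\dots,U_\ell$ with the following properties. We have $1/\eps\le\ell\le\ell_0$, $|U_0|\le\eps n$ and $|U_1|=\dots=|U_\ell|$. All but $\eps\ell^2$ ordered pairs $(U_a,U_b)$ with $a\ne b$ and $a,b\ge1$ are \emph{$\eps$-regular}. This means that the density of edges from $S$ to $T$ is within $\eps$ of that from $U_a$ to $U_b$ whenever $S\subset U_a$, $T\subset U_b$ and $|S|,|T|\ge\eps|U_a|$.
\end{itemize}

\subsection{Model assumptions}

\begin{itemize}
\item[\textbf{A0}] (Moments.) There are $\alpha\in(0,2]$ and $C_0<\infty$ with $\E|X_{ij}|^{2+\alpha}\le C_0$ for all $n,i,j$.
\item[\textbf{A1}] (Bounded variances.) There is $\sigma_{\max}<\infty$ with $\sigma_{ij}\le\sigma_{\max}$ for all $n,i,j$.
\end{itemize}
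After a dilation we may take $\sigma_{\max}=1$, and we do so whenever \textbf{A1} is used. Constants may depend on $\alpha$ and $C_0$ without mention.

\subsection{Statement of the results}

\begin{theo}[Master equations]\label{thm:master}
Let $V$ be a nonnegative $n\times n$ matrix and $\rho=\rho(V)$.
\begin{enumerate}
\item There is a radially symmetric probability measure $\mu$, supported in $\{|z|\le\sqrt\rho\}$, such that
\[
\int\log|z-w|^2\,\mu(dw)=\Phi(|z|)\qquad\text{for all }z\ne0.
\]
\item Suppose $V$ is irreducible. For $s\ge\sqrt\rho$, the only solution of \eqref{ME} is zero. For $0<s<\sqrt\rho$ there is exactly one nonzero solution, and its entries are positive.
\item For irreducible $V$, let $(q(s),\qt(s))$ be the solution in \textup{(2)}, taken nonzero when $s<\sqrt\rho$. Then
\[
\mu\{|z|\le s\}=F(s):=1-\frac1n\langle q(s),V\qt(s)\rangle\qquad\text{for all }s>0 .
\]
The function $F$ extends to an absolutely continuous function on $[0,\infty)$. It is the distribution function of a probability measure on $[0,\sqrt\rho]$, and it is smooth on $(0,\sqrt\rho)$.
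\end{enumerate}
\end{theo}

\begin{theo}[Main result]\label{thm:main}
Let $Y_n$ be as in Definition \ref{def:model} and assume \textbf{A0} and \textbf{A1}. Let $\mu_n$ be the measure that Theorem \ref{thm:master}\textup{(1)} attaches to $V_n$. Then $\mu_n^Y\sim\mu_n$ in probability.
\end{theo}

\begin{rem}
For irreducible profiles, Theorem \ref{thm:main} is part (1) of \cite[Theorem 2.3]{CHNR}, and Theorem \ref{thm:master}(3) gives parts (2) and (3) of that result. Admissibility is not assumed, $4+\eps$ moments are reduced to $2+\alpha$, and the entries need not have a common law.
\end{rem}

\begin{example}
If $V_n$ is doubly stochastic, then $y=\one$ is a critical point of the convex problem \eqref{Phi}, by \eqref{grad} below. Hence $\Phi(s)=\psi_s(1)$ and $\mu_n$ is the circular law. This recovers \cite[Theorem 2.4]{CHNR}.
\end{example}

\subsection{Outline of the proof}

Let $M=Y-z$ and $s=|z|>0$. Following Girko, we show that $n^{-1}\log|\det M|^2$ is close to $\Phi(s)$.

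\subsubsection*{1. The regularized determinant}
For $t$ a small negative power of $n$, we compare $\det(M^*M+t^2)$ with its mean by exposing one row at a time (Section \ref{sec:det}). The mean lies between two permanents. The identity behind this is due to Godsil and Gutman \cite{GG}, and regularized determinants were compared with permanents by Friedland, Rider and Zeitouni \cite{FRZ}.

\subsubsection*{2. The minimization problem}
Convexity gives all of Theorem \ref{thm:master} (Section \ref{sec:master}). I do not know an earlier source for formula \eqref{Phi}; related variational descriptions are discussed in \cite{HanSong}.

\subsubsection*{3. The permanents}
Both permanents equal $e^{n\Phi(s)+o(n)}$, by (T1) and (T2) (Section \ref{sec:per}). The main point is that \eqref{Phi} has near minimizers whose entries are bounded above and below, uniformly in $n$ and $V$. This comes from Carleman's resolvent bound \cite{Carleman}, and it is the reason admissibility is not needed.

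\subsubsection*{4. Removing the regularization}
The function $n^{-1}\log\det(M^*M+t^2)$ is convex in $\log t$, and steps 1--3 show that it is almost constant between two polynomial scales. It is therefore almost constant down to any polynomial scale. A polynomial bound on $s_{\min}(M)$ (Section \ref{sec:ssv}) then lets us take $t=0$ (Section \ref{sec:end}).

\subsection{Open questions}

The argument gives convergence in probability only, since the bound in Section \ref{sec:ssv} is not summable in $n$. It also uses $\alpha>0$ to reach polynomial scales. We leave open almost sure convergence and the case of i.i.d.\ entries with only two moments.

\section{Asymptotics of the regularized determinant}\label{sec:det}

In this section \textbf{A0} and \textbf{A1} hold, $z$ is fixed, $s=|z|$, $M=Y-z$ and $B=s^2+V$. Put $\gamma=\alpha/(2+\alpha)\le1/2$.

\begin{lemma}\label{lem:mart}
There is $C=C(s)$ such that, for all $t>0$,
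\[
\E\Big|\frac1n\log\det(M^*M+t^2)-\frac1n\log\E\det(M^*M+t^2)\Big|\le\frac{C}{n^{\gamma}t^2}.
\]
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_n$ be the rows of $M$, and let $Z_k$ be the conditional expectation of $\det(M^*M+t^2)$ given $r_1,\dots,r_k$. Fix $k$ and condition on $r_1,\dots,r_{k-1}$. The matrix $A=t^2+\sum_{i\ne k}r_i^*r_i$ is independent of $r_k$, and
\[
\det(M^*M+t^2)=\det A\,\big(1+r_kA^{-1}r_k^*\big).
\]
Average over the rows after the $k$th. With $w=\E\det A$ and $H=w^{-1}\E[A^{-1}\det A]$, we get
\[
Z_k=w\,(1+r_kHr_k^*),\qquad Z_{k-1}=w\,(1+\E\,r_kHr_k^*).
\]
The matrix $H$ is positive semidefinite with $\|H\|\le t^{-2}$. Since the logarithm is $1$-Lipschitz on $[1,\infty)$, the increment $|\log Z_k-\log Z_{k-1}|$ is at most the modulus of
\[
r_kHr_k^*-\E\,r_kHr_k^*=\sum_jH_{jj}\big(|Y_{kj}|^2-V_{kj}\big)+\sum_{j\ne l}H_{jl}Y_{kj}\overline{Y_{kl}}-2\operatorname{Re}\Big(\bar z\sum_jY_{kj}H_{jk}\Big).
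\]
By (T3) with $p=1+\alpha/2$, the first term has $L^p$ norm at most $Cn^{1/p-1}\|H\|=Cn^{-\gamma}\|H\|$. The second has second moment at most $2\|H\|_{\HS}^2/n^2\le2\|H\|^2/n$, and the third at most $4s^2\|H\|^2/n$. Thus $\E|\log Z_k-\log Z_{k-1}|\le Cn^{-\gamma}t^{-2}$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{lem:mean}
For all $R\subset[n]$ and $t,\eta>0$,
\[
\per B_R\ \le\ \E\det(M_R^*M_R+t^2)\ \le\ e^{nt^2/\eta}\,\per\big((B+\eta J)_R\big).
\]
\end{lemma}

\begin{proof}
Distinct terms in the expansion of a minor of $M$ are orthogonal, because one of them contains an off-diagonal entry that the other does not. Hence $\E|\det M_{S,T}|^2=\per B_{S,T}$. Let $a_k$ be the sum of $\per B_{S,T}$ over $S,T\subset R$ of size $|R|-k$. The Cauchy--Binet formula and the expansion of the permanent of a sum give
\[
\E\det(M_R^*M_R+t^2)=\sum_kt^{2k}a_k,\qquad \per\big((B+\eta J)_R\big)=\sum_kk!\,(\eta/n)^ka_k .
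\]
The term $k=0$ gives the lower bound. The upper bound follows from $x^k\le k!\,e^x$ with $x=nt^2/\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:master}: Analysis of the Master Equations}\label{sec:master}

Write $y_i=e^{u_i}$, and let $E(u,s)$ be the average in \eqref{Phi}. By the first formula in \eqref{psi}, each $\psi_s(\lambda_i)$ is a maximum of functions that are jointly convex in $(u,\log s)$. So $E$ is jointly convex in these variables.

\subsection{The measure}

It follows that $\Phi$ is convex in $\log s^2$. It is also nondecreasing, and $\Phi(s)\ge\log s^2$. For $s^2>\rho$, the positive vector $y=(s^2-V)^{-1}\one$ has all $\lambda_i(y)\le s^2$, so $\Phi(s)=\log s^2$. The right derivative $F$ of $\Phi$ with respect to $\log s^2$ is therefore nondecreasing, right continuous and nonnegative, and equals $1$ for $s\ge\sqrt\rho$.

Set $F(0)=F(0+)$, and let $\mu$ be the radially symmetric probability measure with $\mu\{|z|\le s\}=F(s)$. Jensen's formula gives
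\[
\int\log|z-w|^2\,\mu(dw)=\int\log\max(|z|^2,r^2)\,dF(r).
\]
The right side is convex in $\log|z|^2$, has right derivative $F(|z|)$, and equals $\log|z|^2$ for large $|z|$. Hence it is $\Phi(|z|)$. This proves (1).

\subsection{Critical points}

From now on $V$ is irreducible; the case $V=0$ is trivial. An upper bound on $E(u,s)$ bounds every $\lambda_i$. It therefore bounds $u_j-u_i$ from above whenever $V_{ij}>0$, and then for all $i,j$. Since $E$ is unchanged when a constant is added to $u$, the infimum is attained. The function $E$ is $C^1$ and convex in $u$, so its minimizers are exactly its critical points. Put
\[
m_i=\max\Big(0,\,1-\frac{s^2}{\lambda_i}\Big),\qquad p_{ij}=\frac{V_{ij}y_j}{(Vy)_i}.
\]
Differentiation gives
\begin{equation}\label{grad}
n\frac{\partial E}{\partial u_j}=\sum_im_ip_{ij}-m_j,\qquad \frac{\partial E}{\partial\log s^2}=1-\frac1n\sum_im_i .
\end{equation}
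So $y$ is critical if and only if $m$ is stationary for the irreducible stochastic matrix $p$. At a critical point there are two cases. Either $m=0$, so that $Vy\preccurlyeq s^2y$ and $\rho\le s^2$, or $m\succ0$, so that $Vy\succ s^2y$ and $\rho>s^2$.

Let $y$ be critical with $m\succ0$, and set $\qt=y$ and $q_i=m_i/(Vy)_i$. Then $m_ip_{ij}=q_iV_{ij}\qt_j$, and stationarity gives
\begin{equation}\label{ids}
m_i=q_i(V\qt)_i=\qt_i(V^\tran q)_i=\lambda_iq_i\qt_i .
\end{equation}
Thus $(V\qt)_i=\lambda_i\qt_i$ and $(V^\tran q)_i=\lambda_iq_i$, and the product of these two numbers is $\lambda_im_i=\lambda_i-s^2$. These are the first two equations of \eqref{ME}. Replacing $y$ by $cy$ replaces $(q,\qt)$ by $(q/c,c\qt)$, so exactly one $c>0$ gives the third.

Conversely, let $(q,\qt)$ be a nonzero solution of \eqref{ME}. By the third equation both vectors are nonzero. If $\qt_i=0$ then $(V\qt)_i=0$, so irreducibility forces $\qt\succ0$, and likewise $q\succ0$. For $y=\qt$ the equations give $\lambda_i=s^2+(V\qt)_i(V^\tran q)_i$ and then \eqref{ids}. Hence $y$ is a critical point with $m\succ0$, and $q_i=m_i/(Vy)_i$.

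\subsection{Uniqueness and regularity}

Near a critical point with $m\succ0$, the function $E$ is smooth. Its second derivative in $u$ along a vector $v$ is
\[
\frac1n\sum_i\Big[(1-m_i)\big((pv)_i-v_i\big)^2+m_i\sum_jp_{ij}\big(v_j-(pv)_i\big)^2\Big].
\]
Since $m_i<1$, this vanishes only if $pv=v$, that is, only if $v$ is constant. By convexity, the minimizer $u$ is unique up to an additive constant. This proves (2). By the implicit function theorem, $m$ is a smooth function of $s\in(0,\sqrt\rho)$.

Finally, fix $s_0>0$ and a minimizer $u_0$ at $s_0$. The differentiable function $E(u_0,\cdot)$ lies above $\Phi$ and equals it at $s_0$. As $\Phi$ is convex in $\log s^2$, it is differentiable at $s_0$ with the same derivative. By \eqref{grad} and \eqref{ids},
\[
F(s)=1-\frac1n\sum_im_i=1-\frac1n\langle q(s),V\qt(s)\rangle .
\]
The derivative of a differentiable convex function is continuous, so $F$ is continuous on $[0,\infty)$. It is also monotone, and smooth except possibly at $0$ and $\sqrt\rho$. Hence it is absolutely continuous, which proves (3). \qed

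\section{Bounding the permanent via diagonal scaling}\label{sec:per}

\begin{prop}\label{prop:per}
Let $s>0$, and let $V$ be an $n\times n$ matrix with entries in $[0,1/n]$.
\begin{enumerate}
\item We have $\log\per(s^2+V)\ge n\Phi(s)$.
\item For each $\delta\in(0,1)$ there are $\eta>0$ and $n_0$, depending only on $s$ and $\delta$, such that
\[
\log\per(s^2+V+\eta J)\le n\Phi(s)+7\delta n\qquad\text{if }n\ge n_0.
\]
\end{enumerate}
\end{prop}

\subsection{The lower bound}

The permanent is continuous in $V$, and $\Phi$ is nondecreasing in the entries of $V$. So it is enough to prove (1) for matrices with positive entries, of any size. If $s^2\ge\rho(V)$, then $\per(s^2+V)\ge s^{2n}=e^{n\Phi(s)}$.

Otherwise, take $q,\qt,m,\lambda$ from Section \ref{sec:master}, and put
\[
B'=\diag(q)\,(s^2+V)\,\diag(\qt),\qquad P=\diag(1-m_i)+\diag(q)\,V\diag(\qt).
\]
By \eqref{ids}, $P$ is doubly stochastic and $s^2q_i\qt_i=m_i(1-m_i)$. Hence $B'_{ii}\ge m_iP_{ii}$, while $B'_{ij}=P_{ij}$ for $i\ne j$. Let $d_i=1-P_{ii}=\sum_{j\ne i}P_{ij}$. Apply (T1), using $(1-x)\log(1-x)\ge-x$ off the diagonal:
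\[
\log\per B'\ \ge\ \sum_i\big[(1-d_i)\log m_i+d_i\log d_i-d_i\big]\ \ge\ \sum_i(\log m_i-m_i).
\]
The last step is the inequality $d\log(d/m)\ge d-m$. Since $q_i\qt_i=m_i/\lambda_i$, we conclude that
\[
\log\per(s^2+V)\ge\sum_i(\log\lambda_i-m_i)=\sum_i\psi_s(\lambda_i)=n\Phi(s).
\]

\subsection{A resolvent bound}

The norm bound in the next lemma is a matrix form of Carleman's inequality \cite{Carleman}. A bound on the permanent of this kind appears in \cite{HL}.

\begin{lemma}\label{lem:carleman}
Let $W$ be a $k\times k$ matrix, $k\le n$, with entries in $[0,L/n]$ and $\rho(W)\le r<1$. There is $K=K(L,r)$ such that
\[
\per(1+W)\le K,\qquad \|(1-W)^{-1}\|\le K,\qquad \one\preccurlyeq(1-W)^{-1}\one\preccurlyeq K\one .
\]
\end{lemma}

\begin{proof}
We have $\tr W\le L$ and $\|W\|_{\HS}\le L$. The squared moduli of the eigenvalues sum to at most $\|W\|_{\HS}^2$, so $\tr W^j\le r^{j-2}L^2$ for $j\ge2$. Hence
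\[
-\log\det(1-W)=\sum_{j\ge1}\frac{\tr W^j}{j}\le K_0:=L+\frac{L^2}{1-r}.
\]
The permanent of $1+W$ is the total weight of all families of vertex-disjoint directed cycles. It is at most the exponential of the total weight of all cycles, hence at most $e^{K_0}$.

The squared singular values of $1-W$ sum to $k-2\tr W+\|W\|_{\HS}^2\le k+L^2$. Since $x\le e^{x-1}$, the product of the $k-1$ largest of them is at most $e^{L^2+1}$. Dividing by $\det(1-W)^2$ gives $\|(1-W)^{-1}\|^2\le e^{L^2+1+2K_0}$.

Finally, $y=\sum_{j\ge0}W^j\one$ satisfies $y\succcurlyeq\one$ and
$y_i=1+(Wy)_i\le1+Ln^{-1/2}\|y\|_2\le1+L\|(1-W)^{-1}\|$.
\end{proof}

\subsection{The upper bound}

\subsubsection*{Step 1: a bounded near minimizer}
Choose $y^0$ that attains \eqref{Phi} to within $\delta$, and set $\ell_i=e^\delta\max(s^2,\lambda_i(y^0))$. Since $\lambda\psi_s'(\lambda)\le1$,
\begin{equation}\label{ell}
\sum_i\psi_s(\ell_i)\le n\Phi(s)+2\delta n .
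\end{equation}
The matrix $W=\diag(\ell)^{-1}V$ has entries at most $1/(s^2n)$. It satisfies $Wy^0\preccurlyeq e^{-\delta}y^0$, so $\rho(W)\le e^{-\delta}$. By Lemma \ref{lem:carleman}, the entries of $y=(1-W)^{-1}\one$ lie in $[1,K]$, where $K=K(s,\delta)$. Take $\eta=s^2/K$. Then
\[
\big((V+\eta J)y\big)_i\le\ell_i(y_i-1)+s^2\le\ell_iy_i .
\]
Thus the matrix $Q_{ij}=(V+\eta J)_{ij}\,y_j/(\ell_iy_i)$ has row sums at most $1$, and entries at most $\kappa/n$ for some $\kappa=\kappa(s,\delta)$. Conjugation by $\diag(y)$ preserves the permanent, so
\begin{equation}\label{expand}
\per(s^2+V+\eta J)=\per\big(s^2+\diag(\ell)Q\big)=\sum_{S\subset[n]}s^{2(n-|S|)}\Big(\prod_{j\in S}\ell_j\Big)\per Q_S .
\end{equation}

\subsubsection*{Step 2: a small net for the column sums}
This step is Maurey's sampling argument, used as in mean-field bounds for partition functions \cite{CD}. For $S\subset[n]$ and $j\in[n]$, let $c_j=\sum_{i\in S}Q_{ij}$. Note that $\sum_jc_j\le|S|$. Draw $N=\lceil\sqrt n\rceil$ independent uniform indices $i_1,\dots,i_N\in[n]$, and put
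\[
b_j=2\delta+\frac nN\sum_{a:\ i_a\in S}Q_{i_aj}.
\]
Then $b_j-2\delta$ is an average of $N$ independent variables in $[0,\kappa]$ with mean $c_j$. For large $n$ we have $2ne^{-2N\delta^2/\kappa^2}<1$. By Hoeffding's inequality, some draw therefore satisfies
\begin{equation}\label{net}
c_j+\delta\le b_j\le c_j+3\delta\qquad\text{for all }j\in[n].
\end{equation}
As $S$ and the draw vary, $b$ ranges over a set $\mathcal N$ of at most $(n+1)^N\le e^{\delta n}$ positive vectors.

\subsubsection*{Step 3: Bregman's inequality}
Given $S$, choose $b\in\mathcal N$ satisfying \eqref{net}. Apply (T2) to $(n/\kappa)Q_S$ with $r_j=\lceil nb_j/\kappa\rceil$. Since $r_j\ge\delta n/\kappa$, Stirling's formula gives $(\kappa/n)(r_j!)^{1/r_j}\le e^{\delta-1}b_j$ for large $n$. Also $\sum_jb_j\le|S|+3\delta n$. Hence
\[
\per Q_S\le e^{\delta n-|S|}\prod_{j\in S}b_j\le e^{4\delta n}\prod_{j\in S}b_j\prod_{j=1}^ne^{-b_j}.
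\]
Insert this in \eqref{expand}, sum over all $b\in\mathcal N$ and all $S$, and use the first formula in \eqref{psi}:
\[
\per(s^2+V+\eta J)\le e^{4\delta n}\sum_{b\in\mathcal N}\prod_{j=1}^n(s^2+\ell_jb_j)e^{-b_j}\le\exp\Big(5\delta n+\sum_j\psi_s(\ell_j)\Big).
\]
Together with \eqref{ell}, this completes the proof of Proposition \ref{prop:per}. \qed

\section{Tail estimate for the smallest singular value}\label{sec:ssv}

\begin{prop}\label{prop:ssv}
Assume \textbf{A0} and \textbf{A1}, and fix $s>0$. Let $\theta$ be uniform on $[0,2\pi]$ and independent of $Y$, and let $M=Y-se^{\mathrm i\theta}$. There is $\beta=\beta(s)\ge1$ such that $\PP(s_{\min}(M)\le n^{-\beta})\to0$.
\end{prop}

Under the hypotheses of \cite{CHNR}, this follows from \cite[Corollary 1.22]{Cook}. The proof below follows Cook's plan: cover part of the profile by cycles of regular blocks, show that the rest is nearly acyclic, and join the pieces by Schur complements. It is much shorter than his because no rate is needed, and because averaging over $\theta$ lets Jensen's formula handle the nearly acyclic part.

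Let $X'_{ij}$ be an independent copy of $X_{ij}$. Since $\E|X_{ij}-X'_{ij}|^2=2$, H\"older's inequality and \textbf{A0} give a constant $p_0\in(0,1)$ with
\begin{equation}\label{spread}
\PP\big(|X_{ij}-X'_{ij}|\ge1\big)\ge p_0,\qquad\text{hence}\qquad \sup_{w\in\C}\PP\big(|X_{ij}-w|<1/2\big)\le\vartheta:=\sqrt{1-p_0}.
\end{equation}

\subsection{One regular block}

Call $\Gamma\subset[k]^2$ \emph{$(d,\eps)$-super-regular} if every row and every column contains at least $dk$ points of $\Gamma$, and $|\Gamma\cap(S\times T)|\ge d|S||T|$ whenever $|S|,|T|\ge\eps k$. The next proof combines Odlyzko's argument \cite{Odlyzko} with the averaging over rows of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:block}
For each $d\in(0,1)$ there is $\eps_0(d)\in(0,1)$ such that the following holds for each fixed $\eps\in(0,\eps_0(d)]$. Let $N=(a_{ij}+\tau_{ij}X_{ij})$ be a $k\times k$ matrix, where $a_{ij}\in\C$ and $\tau_{ij}\ge0$ are deterministic and $\Gamma=\{(i,j):\tau_{ij}\ge1\}$ is $(d,\eps)$-super-regular. Then, uniformly in these data and in $L\ge k$,
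\[
\PP\big(\|N\|\le L,\ s_{\min}(N)\le L^{-9}\big)\to0\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor\eps k\rfloor$. Let $\mathcal E$ be the event that each column of $N$ is at distance at least $1/(2k)$ from the span of any $h$ other columns, and that the same holds for the rows.

To bound $\PP(\mathcal E^c)$, fix a column $\xi$ and condition on $h$ other columns, with span $H$. In a basis matrix of $H$, choose a set $Z$ of $\dim H$ rows whose minor has the largest modulus. By Cramer's rule there are coefficients $|c_{il}|\le1$ with $v_i=\sum_{l\in Z}c_{il}v_l$ for all $v\in H$ and all $i$. If $\xi$ is at distance less than $1/(2k)$ from $H$, then
\[
\Big|\xi_i-\sum_{l\in Z}c_{il}\xi_l\Big|<\frac{1+h}{2k}\le\frac12\qquad\text{for all }i.
\]
Given $(\xi_l)_{l\in Z}$, this has probability at most $\vartheta^{dk-h}$, by \eqref{spread}. Hence $\PP(\mathcal E^c)\le2k\big[(e/\eps)^\eps\vartheta^{d-\eps}\big]^k$, which tends to zero if $\eps_0$ is small enough.

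Now suppose that $\mathcal E$ holds, $\|N\|\le L$ and $s_{\min}(N)\le L^{-9}$. Take unit vectors $x,w$ with $\|Nx\|\le L^{-9}$ and $\|w^\tran N\|\le L^{-9}$, and put
\[
S=\{i:|w_i|\ge L^{-4}\},\qquad T=\{j:|x_j|\ge L^{-4}\}.
\]
The restriction $x_T$ of $x$ to $T$ satisfies $\|Nx_T\|\le L^{-9}+L\sqrt k\,L^{-4}\le2L^{-5/2}$, and it has a coordinate of modulus at least $k^{-1/2}$. If $|T|\le h$, then $\mathcal E$ gives $\|Nx_T\|\ge k^{-3/2}/2$, a contradiction for $k>4$. So $|T|\ge\eps k$, and likewise $|S|\ge\eps k$. Set $c=d\eps/2$. By super-regularity, at least $ck$ rows $i\in S$ contain at least $ck$ points of $\Gamma$ in the columns $T$.

Write $N_i$ for row $i$, and $N_{-i}$ for $N$ with this row deleted. Call a unit vector $x'$ \emph{$i$-good} if $\|N_{-i}x'\|\le L^{-9}$ and $|x'_j|\ge L^{-4}$ for at least $ck$ indices $j$ with $(i,j)\in\Gamma$. This notion depends only on $N_{-i}$. Let $\mathcal A_i$ be the event that $i$-good vectors exist and all of them satisfy $|N_ix'|\le L^{-4}$. For each of the $ck$ rows found above, $x$ is $i$-good, and every $i$-good $x'$ satisfies
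\[
L^{-4}|N_ix'|\le|w_iN_ix'|\le|w^\tran Nx'|+\|N_{-i}x'\|\le2L^{-9}.
\]
So at least $ck$ of the events $\mathcal A_i$ occur. By Markov's inequality, it remains to show that $\PP(\mathcal A_i)\to0$ uniformly in $i$.

Condition on $N_{-i}$ and fix one $i$-good $x'$. Generate each $X_{ij}$ by drawing two independent copies $X'_{ij},X''_{ij}$ and choosing one with a fair coin. By \eqref{spread}, with probability $1-o(1)$ at least $p_0ck/2$ of the numbers $\tau_{ij}x'_j(X'_{ij}-X''_{ij})/2$ have modulus at least $L^{-4}/2$. Given the copies, $N_ix'$ is a constant plus a randomly signed sum of these numbers. Now (T4) gives $\PP(\mathcal A_i)=o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ssv}}

\subsubsection*{Step 1: decomposition of the profile}
By Lemma \ref{lem:carleman}, there is $K_1=K_1(s)$ such that $\|(x-W)^{-1}\|\le K_1$ whenever $x\ge s^2/2$ and $W$ is a nilpotent matrix of order at most $n$ with entries in $[0,1/n]$. Fix $d\in(0,1/2)$ with $4K_1\sqrt d<1$, and let $\eps=\min(d/4,\eps_0(d)/2)$.

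Apply (T5) to the digraph $\Gamma=\{(i,j):\sigma_{ij}\ge d\}$, and let $u=|U_1|$. For distinct $a,b\in[\ell]$, write $a\to b$ if $(U_a,U_b)$ is $\eps$-regular with density at least $2d$. Choose a maximal family of vertex-disjoint directed cycles of this relation, and let $\pi(a)$ be the successor of $a$ on its cycle.

Let $a$ lie on one of the cycles. By regularity, fewer than $\eps u$ vertices of $U_a$ have fewer than $(2d-\eps)u$ out-neighbors in $U_{\pi(a)}$. The same holds for in-neighbors in $U_{\pi^{-1}(a)}$. Delete exactly $\lceil2\eps u\rceil\le3\eps u$ vertices of $U_a$, including all of these, and call the remainder $U'_a$. These remainders have a common size $k\ge u/2$, and each $\Gamma\cap(U'_a\times U'_{\pi(a)})$ is $(d,2\eps)$-super-regular.

Let $R$ be the complement in $[n]$ of the union of the $U'_a$. We claim that
\begin{equation}\label{rho}
\rho\big((V+dJ)_R\big)<s^2/2 .
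\end{equation}
Let $W$ keep the entries of $V_R$ in the blocks $U_a\times U_b$ where $a\to b$ and neither $a$ nor $b$ lies on a chosen cycle, and let it vanish elsewhere. By maximality, $W$ is nilpotent. Every other edge of $\Gamma$ inside $R$ meets $U_0$ or a deleted vertex, or lies within one part, in an irregular pair, or in a pair of density less than $2d$. There are at most $(8\eps+\eps+\eps+2d)n^2\le5dn^2$ such edges. The entries of $V$ outside $\Gamma$ are at most $d^2/n$. Hence $D=(V+dJ)_R-W$ satisfies
\[
\|D\|\le\sqrt{5d+d^4}+d\le4\sqrt d .
\]
For $x\ge s^2/2$ we get $\|(x-W)^{-1}D\|<1$, so $x$ is not an eigenvalue of $W+D$. The spectral radius of a nonnegative matrix is an eigenvalue, and \eqref{rho} follows.

\subsubsection*{Step 2: the nearly acyclic part}
Lemma \ref{lem:mean} with $t^2=1/n$ and $\eta=d$, followed by \eqref{rho} and Lemma \ref{lem:carleman}, gives
\[
\E\det(M_R^*M_R+1/n)\le e^{1/d}\per\big(s^2+(V+dJ)_R\big)\le Cs^{2|R|}
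\]
with $C=C(s)$. On the other hand, Jensen's formula in $\theta$ gives $\E\log|\det M_R|^2\ge|R|\log s^2$. By concavity of the logarithm,
\[
\E\log\Big(1+\frac1{n\,s_{\min}(M_R)^2}\Big)\le\E\log\frac{\det(M_R^*M_R+1/n)}{|\det M_R|^2}\le\log C .
\]
Therefore $\PP(s_{\min}(M_R)\le1/n)\le\log C/\log n\to0$.

\subsubsection*{Step 3: adding the regular blocks}
List the indices on the cycles as $a_1,\dots,a_r$, where $r\le\ell_0$. Let $M^{(l)}$ be the submatrix of $M$ with rows $R\cup U'_{a_1}\cup\dots\cup U'_{a_l}$ and columns $R\cup U'_{\pi(a_1)}\cup\dots\cup U'_{\pi(a_l)}$. Thus $M^{(0)}=M_R$, and $M^{(r)}$ is $M$ up to the order of rows and columns. Since $\E\|Y\|_{\HS}^2\le n$, we have $\|M\|\le n$ with probability tending to one.

Suppose that $A=M^{(l-1)}$ satisfies $\|A^{-1}\|\le n^\beta$ with probability tending to one, for some fixed $\beta\ge1$. Write
\[
M^{(l)}=\begin{pmatrix}A&P\\Q&G\end{pmatrix}
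=\begin{pmatrix}1&0\\QA^{-1}&1\end{pmatrix}\begin{pmatrix}A&0\\0&\Sigma\end{pmatrix}\begin{pmatrix}1&A^{-1}P\\0&1\end{pmatrix},\qquad \Sigma=G-QA^{-1}P .
\]
Here $G$ is the block of $Y$ indexed by $U'_{a_l}\times U'_{\pi(a_l)}$, and it is independent of $(A,P,Q)$. Conditionally on $(A,P,Q)$, the matrix $N=(\sqrt n/d)\Sigma$ has the form required in Lemma \ref{lem:block}, with $\tau_{ij}=\sigma_{ij}/d$. With probability tending to one, $\|N\|\le L:=n^{\beta+3}$, and hence $\|N^{-1}\|\le L^9$.

The factorization then bounds $\|(M^{(l)})^{-1}\|$ by $n^{\beta'}$, where $\beta'$ depends only on $\beta$. Step 2 starts the induction, and the number of steps is bounded in terms of $s$. \qed

\section{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:end}

Write $\Phi_n$ for the function \eqref{Phi} attached to $V_n$. Fix $s>0$, let $M=Y-se^{\mathrm i\theta}$ and $\beta$ be as in Proposition \ref{prop:ssv}, and put
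\[
f(t)=\frac1n\log\det(M^*M+t^2),\qquad t_1=n^{-\gamma/6},\quad t_2=n^{-\gamma/3},\quad t_3=n^{-\beta-1}.
\]
Let $t\in\{t_1,t_2\}$ and $\delta\in(0,1)$. For each fixed $\theta$ and all large $n$, Lemma \ref{lem:mean} and Proposition \ref{prop:per} give
\[
\Phi_n(s)\le\frac1n\log\E\det(M^*M+t^2)\le\Phi_n(s)+7\delta+t^2/\eta .
\]
Since $\delta$ is arbitrary, Lemma \ref{lem:mart} shows that $f(t_1)-\Phi_n(s)$ and $f(t_2)-\Phi_n(s)$ tend to zero in $L^1$.

The function $f$ is the average of $\log(x^2+t^2)$ over the singular values $x$ of $M$, so it is nondecreasing and convex in $\log t$. Therefore
\[
0\le f(t_2)-f(t_3)\le\frac{6(\beta+1)}{\gamma}\big(f(t_1)-f(t_2)\big),
\]
and the right side tends to zero in probability. On the event $s_{\min}(M)\ge n^{-\beta}$, we also have $0\le f(t_3)-f(0)\le n^{-2}$. By Proposition \ref{prop:ssv}, it follows that $f(0)-\Phi_n(s)\to0$ in probability.

By Theorem \ref{thm:master}(1), this difference is the value at $z=se^{\mathrm i\theta}$ of
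\[
g_n(z)=\int\log|z-w|^2\,(\mu_n^Y-\mu_n)(dw).
\]
Let $\mathcal D$ be a disk centered at the origin. Integrating over $s$, we find that $g_n\to0$ in measure for the product of $\PP$ and Lebesgue measure on $\mathcal D$.

The sequence $g_n$ is bounded in $L^2$ for this product measure. Indeed, $\int_{\mathcal D}\log^2|z-w|\,dx\,dy\le C(1+|w|^2)$, the measure $\mu_n$ is supported in the unit disk, and
\[
\E\int|w|^2\,\mu_n^Y(dw)\le\frac1n\E\|Y\|_{\HS}^2\le1 .
\]
Hence $\E\int_{\mathcal D}|g_n|\,dx\,dy\to0$. For every smooth $\varphi$ supported in $\mathcal D$,
\[
\int\varphi\,d(\mu_n^Y-\mu_n)=\frac1{4\pi}\int_{\mathcal D}g_n\,\Delta\varphi\;dx\,dy\longrightarrow0\qquad\text{in }L^1(\PP).
\]
Uniform approximation extends this to all $\varphi\in C_c(\C)$, and $(\mu_n)$ is tight. \qed

\end{document}
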